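\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm, mathtools}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newtheorem*{prob}{Problem}

\numberwithin{equation}{section}
\newcommand{\wt}{\widetilde}
\newcommand{\Rp}{\mathbb{R}_{>0}}
\DeclareMathOperator{\Hom}{Hom}

\title[BANACH SPACES OF COUNTABLE TYPE]%
{An isometric classification of non-archimedean Banach spaces of countable type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify up to isometry all finite-dimensional normed spaces, and more generally all Banach spaces of countable type, over a complete non-archimedean field $K$. They correspond to the locally nilpotent representations of countable dimension of a quiver determined by the spherical completion of $K$. This extends Ishizuka's classification in dimensions $3$ and $4$ to all dimensions, and refines its types to a complete invariant. We compute the quiver for $\mathbb{C}_p$ and find all quivers that occur in residue characteristic $0$. As applications, we solve Schikhof's problem on strictly epicompact sets in every dimension, and we show that a non-spherically complete field can have only one equivalence class of holes.
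\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}
The subject of this paper is the isometric classification of normed spaces over a complete non-archimedean field $K$. When $K$ is spherically complete, orthogonal bases settle the question for spaces of countable type. Over other fields, such as $\mathbb{C}_p$, already a plane may have no orthogonal basis.

Planes are classified by equivalence classes of holes of $K$ \cite{RS}, and spaces of higher dimension are studied in \cite{Kub}. The closest work to ours is that of Ishizuka \cite{Ish}, who embeds a normed space into a power of the spherical completion $K^{\lor}$ and uses orthogonality in $K^{\lor}/K$. That paper treats some special families in every dimension, and divides the spaces of dimensions $3$ and $4$ into five and seventeen types. It gives isometry criteria for several of the types, but leaves the isometry problem open even in dimension $3$.

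We solve the problem in all dimensions, with no further hypothesis on $K$. Let $k$ be the residue field, and for $r>0$ put
\begin{align*}
 h_K(r) := \dim_k \ \{q \in K^{\lor}/K : \|q\| \le r\} \big/ \{q \in K^{\lor}/K : \|q\| < r\}.
\end{align*}
Let $\Delta_K$ be the quiver with vertex set $\Rp/|K^{\times}|$ and with $h_K(t/s)$ arrows from $t$ to $s$. Our main theorem, Theorem \ref{main}, gives a functor $M$ which induces a bijection
\begin{align*}
 \left\{ \begin{array}{c} \text{Banach spaces over $K$} \\ \text{of countable type,} \\ \text{up to isometry} \end{array} \right\}
 \longrightarrow
 \left\{ \begin{array}{c} \text{locally nilpotent $k$-representations} \\ \text{of $\Delta_K$ of countable dimension,} \\ \text{up to isomorphism} \end{array} \right\}.
\end{align*}
For finite-dimensional spaces, $M$ preserves the dimension and describes all subspaces, quotients and direct sum decompositions. The restriction to countable type cannot be removed (Proposition \ref{sharp}).

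The importance of $K^{\lor}/K$ is taken from \cite{Ish}. The new step is to replace an embedding of $E$ by the space $E \otimes K^{\lor}$, and to record the leading terms of the map $E \otimes K^{\lor} \to E \otimes (K^{\lor}/K)$. Leading terms are handled by Temkin's graded reduction \cite{Tem}. There is an older analogue in algebra, where torsion-free modules over a discrete valuation ring are studied through the completion of the ring (see \cite{AD}).

In section \ref{holes}, we determine $h_K$. It is constantly $2^{\aleph_0}$ for every separable densely valued field, in particular for $\mathbb{C}_p$. In residue characteristic $0$ it can be prescribed arbitrarily, subject to a necessary cardinality bound. This answers in the negative the question of \cite{RS} whether there are always infinitely many classes of holes. In section \ref{class}, we prove the main theorem and deduce a dichotomy. With one class of holes, finite-dimensional spaces have a Jordan normal form. With two or more, their classification contains that of pairs of matrices.

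In section \ref{str}, we characterize strictly epicompact sets. This problem of Schikhof \cite{Sch} was solved in \cite{Ish} up to dimension $4$ and for some special families. In sections \ref{3d} and \ref{4d}, we answer the two problems of \cite{Ish} on spaces of dimensions $3$ and $4$. We also disprove the conjecture made there and prove a corrected version. Section \ref{appe} is a table of the resulting dictionary.

\subsection{Preliminaries}
Let $K$ be a complete, non-trivially valued non-archimedean field with residue field $k$ and value group $V_K$. We fix a set $\Sigma$ of representatives of $\Rp/V_K$ with $1 \in \Sigma$. We also fix a spherically complete immediate field extension $L = K^{\lor}$ of $K$ (\cite[Theorem 4.49]{vR}), and we write
\begin{align*}
 \pi : L \to Q := L/K
\end{align*}
for the quotient map of normed $K$-spaces. Since $L$ is immediate over $K$,
\begin{align} \label{notatt}
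 d(x,K) < |x-c| \qquad (x \in L \setminus K,\ c \in K).
\end{align}

Norms are non-archimedean and may take values outside $|K|$. Direct sums carry the maximum norm, and a non-zero space is indecomposable if it is not isometric to a direct sum of two non-zero spaces. A contraction is a linear map of norm at most $1$. A space is of countable type if it has a dense subspace of countable (possibly finite) dimension. As in \cite{Ish}, $[X]$ is the $K$-linear span of $X$, $|x|_t := t|x|$, and $E \cong F$ means that $E$ and $F$ are isometrically isomorphic.

We use the following standard facts (\cite[Chapters 3--5]{vR}). For each $0<\alpha<1$, a finite-dimensional normed space has an $\alpha$-orthogonal basis, that is, a basis with $\|\sum \lambda_i e_i\| \ge \alpha \max \|\lambda_i e_i\|$. A finite-dimensional normed $L$-space has an orthogonal basis, and the distance to it from any point of a larger normed space is attained. Quotients of spherically complete spaces are spherically complete. Every normed space has a spherically complete immediate extension, unique up to isometry.

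Tensor products are algebraic, with the norm $\|z\| = \inf \max_i \|x_i\| \|y_i\|$, the infimum being taken over all expressions $z = \sum x_i \otimes y_i$. They have the following properties (\cite[Chapter 4]{vR}, \cite[Chapter 10]{PS}). The first comes from $\alpha$-orthogonal bases, and the others come directly from the definition.
\begin{itemize}
 \item[(T1)] We have $\|x \otimes y\| = \|x\|\|y\|$. Tensoring preserves isometric embeddings and finite direct sums.
 \item[(T2)] If $Y_0 \subseteq Y$ is closed, then $X \otimes (Y/Y_0) = (X \otimes Y)/(X \otimes Y_0)$ isometrically.
 \item[(T3)] $E_L := E \otimes_K L$ is a normed $L$-space containing $E$. If $W$ is a normed $L$-space, then every $K$-linear contraction $E \to W$ extends to an $L$-linear contraction $E_L \to W$, and $E \otimes_K W = E_L \otimes_L W$ isometrically.
\end{itemize}

The graded reduction of a normed space $X$ is
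\begin{align*}
 \wt X := \bigoplus_{t>0} \wt X_t, \qquad \wt X_t := \{x : \|x\| \le t\}/\{x : \|x\| < t\}.
\end{align*}
If $\|x\| \le t$, we denote its class in $\wt X_t$ by $\sigma_t(x)$. For $x \ne 0$ we put $\sigma(x) := \sigma_{\|x\|}(x)$. Degrees are written multiplicatively. In the graded ring $\wt K = \wt L$, every non-zero homogeneous element is invertible. Hence graded $\wt K$-modules, which we call graded spaces, have homogeneous bases and obey the usual rules of linear algebra. We write $\langle \cdots \rangle$ for the $\wt K$-span, and we take tensor products of graded spaces over $\wt K$.

Non-zero vectors $x_i$ are orthogonal if and only if the $\sigma(x_i)$ are linearly independent. A space $X$ is an immediate extension of a subspace $X_0$ if and only if $\wt X_0 = \wt X$. A contraction is an isometry if and only if its reduction is injective. Finally, for normed $L$-spaces $W$ and $S$, the map $\sigma(w) \otimes \sigma(s) \mapsto \sigma(w \otimes s)$ is an isomorphism
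\begin{align} \label{kun}
 \wt W \otimes \wt S = (W \otimes_L S)^{\sim}.
\end{align}
Indeed, by (T1) we may assume that $W$ is finite-dimensional. An orthogonal basis then reduces the claim to the obvious case $\dim W = 1$.

\section{Holes} \label{holes}

\begin{dfn}
We put $H := \wt Q$ and $h_K(r) := \dim_k H_r$. For $x \in L \setminus K$, we put $\bar x := \sigma(\pi x)$, an element of $H$ of degree $d(x,K)$.
\end{dfn}

The cardinal $h_K(r)$ depends only on $K$ and the coset $rV_K$, because $L$ is unique as a normed $K$-space. We have $H=0$ if and only if $K$ is spherically complete.

Elements $x,y \in L \setminus K$ define equivalent holes, written $x \sim y$, if $|y - \lambda x - \mu| \le d(y,K)$ for some $\lambda, \mu \in K$. By \eqref{notatt}, this means that $\|\pi y - \lambda \pi x\| < \|\pi y\|$ for some $\lambda \in K$. Thus
\begin{align*}
 x \sim y \iff \langle \bar x \rangle = \langle \bar y \rangle,
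\end{align*}
which restates \cite[Theorem 2.9]{Ish}. So the set of classes of holes is the disjoint union of the projective spaces $\mathbb{P}(H_r)$, $r \in \Sigma$.

\begin{lem}[cf. {\cite[3.20]{GP}}] \label{Lstr}
The normed $K$-space structure of $Q$ extends to a normed $L$-space structure.
\end{lem}
\begin{proof}
Let $(q_i)$ be a maximal orthogonal family in $Q$. Let $S$ be a spherical completion, over $L$, of $\bigoplus_i L e_i$ with $\|e_i\| = \|q_i\|$. As $K$-spaces, $Q$ and $S$ are spherically complete immediate extensions of $\bigoplus K q_i \cong \bigoplus K e_i$. Hence $Q \cong S$, and we transport the structure of $S$.
\end{proof}

We \textbf{fix one such structure}. The map $\pi$ remains only $K$-linear. The functor of section \ref{class} uses this choice, but the graded space $H$ does not.

For separable fields, $h_K(r)$ is known to be infinite (\cite{Kub}; see \cite[Theorem 4.16]{Ish}). A counting argument gives its value.

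\begin{thm} \label{sep}
If $K$ is separable as a metric space and $V_K$ is dense, then $h_K(r) = 2^{\aleph_0}$ for all $r>0$.
\end{thm}
\begin{proof}
Put $A = \{x \in L : d(x,K) \le r\}$ and $B = \{x \in L : |x| \le r\}$. By \eqref{notatt}, $H_r = A/(K+B)$. Since $k$ and $(K+B)/B$ are countable, it is enough to show $\#(A/B) = 2^{\aleph_0}$.

A coset $x+B \subseteq A$ is determined by any sequence $(c_n)$ with $\limsup |x-c_n| \le r$, and such a sequence can be taken in a fixed countable dense subset of $K$. This gives the upper bound. For the lower bound, take $a_n \in K$ with $|a_n|$ strictly decreasing to $r$. For each $\varepsilon \in \{0,1\}^{\mathbb{N}}$, spherical completeness gives $x_\varepsilon \in L$ with $|x_\varepsilon - \sum_{n<m} \varepsilon_n a_n| \le |a_m|$ for all $m$. These elements lie in $A$ and are distinct modulo $B$.
\end{proof}

We turn to the following question, in the formulation of \cite[Section 2]{Ish}.

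\begin{prob}[{\cite{RS}}]
Does every non-spherically complete field have infinitely many classes of holes?
\end{prob}

The answer is yes for algebraically closed fields of positive residue characteristic \cite[Corollary 2.13]{Ish}. In residue characteristic $0$, however, one can fill a single class of holes without filling any other. The proof uses Taylor expansions in the manner of Kaplansky \cite{Kap}.

\begin{lem} \label{one}
Suppose $\operatorname{char} k = 0$. Let $y \in L \setminus K$, and let $K_1$ be the closure of the ring $K[y]$ in $L$. Then $K_1$ is a field, and the reduction of $\pi(K_1)$ is $\langle \bar y \rangle$.
\end{lem}
\begin{proof}
For a non-zero $z \in K_1$ there is $c \in K$ with $|1 - z/c| < 1$, so a geometric series inverts $z$ in $K_1$.

Put $r = d(y,K)$, and let $B$ be the ball $|z-y| \le r$ in an algebraic closure of $L$. We claim that no non-zero $f \in K[T]$ has a zero in $B$. Otherwise, take such an $f$ of least degree, with $m \ge 1$ zeros in $B$ counted with multiplicity. If $f = \sum b_j (T-y)^j$, then $m$ is the largest index at which $|b_j| r^j$ is maximal. Since $|j|=1$ for $j \ge 1$, the derivative $f'$ has $m-1$ zeros in $B$. Hence $m=1$. Let $z$ be the zero of $f$ in $B$. If $c \in K$ and $|y-c|$ is close enough to $r$, then $z$ is strictly closer to $c$ than any other zero of $f$. But $K$ is complete, so all conjugates of $z$ over $K$ have the same distance from $c$. Therefore $z \in K$, contrary to \eqref{notatt}.

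Now let $f \in K[T]$ be non-constant. By the claim, there is $R>r$ such that $f'$ has no zero with $|z-y| \le R$. Choose $c \in K$ with $|y-c|^2 < rR$, and write $f = \sum a_j (T-c)^j$. Then $a_1 \ne 0$ and $|a_j| R^{j-1} \le |a_1|$ for $j \ge 2$. Hence
\begin{align*}
 |f(y) - a_0 - a_1(y-c)| \le |a_1| \, |y-c|^2/R < |a_1| r .
\end{align*}
So $\sigma(\pi f(y)) = \sigma(a_1) \bar y$. Passing to the closure does not change the reduction.
\end{proof}

\begin{thm} \label{real}
Let $k$ be a field of characteristic $0$ and $\Gamma$ a dense subgroup of $\Rp$. Let $h$ be any function from $\Rp/\Gamma$ to the cardinals not exceeding $(\# k)^{\aleph_0}$. Then there is a complete field $K$ with residue field $k$, value group $\Gamma$ and $h_K = h$.
\end{thm}
\begin{proof}
Let $L$ be the Hahn series field with coefficients in $k$ and monomials $\tau_\gamma$, $|\tau_\gamma| = \gamma \in \Gamma$. It is spherically complete. The closure $K_0$ of the ring of finite sums is a subfield over which $L$ is immediate. Let $\Sigma$ represent $\Rp/\Gamma$. For $r \in \Sigma$, take $\gamma_n \in \Gamma$ strictly decreasing to $r$. A series $\sum a_n \tau_{\gamma_n}$ with infinitely many non-zero $a_n \in k$ has distance exactly $r$ from $K_0$. Hence
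\begin{align*}
 h_{K_0}(r) \ge \dim_k \big(k^{\mathbb{N}}/k^{(\mathbb{N})}\big) = (\# k)^{\aleph_0}.
\end{align*}
We can therefore choose a family $(x_i)$ in $L$, orthogonal in $L/K_0$, such that $r_i := d(x_i,K_0) \in \Sigma$ and each $r \in \Sigma$ occurs exactly $h(r)$ times. Consider the fields $K_0 \subseteq K \subseteq L$ which satisfy
\begin{align} \label{zorn}
 \Big| c + \sum_i \lambda_i x_i \Big| \ge \max_i |\lambda_i| r_i \qquad (c, \lambda_i \in K, \text{ almost all } \lambda_i = 0).
\end{align}
The condition holds for $K_0$, and it passes to unions of chains and to closures. By Zorn's lemma there is a maximal such $K$, and it is complete. We may take $K^{\lor} = L$. Since $d(x_i,K) \le r_i$, condition \eqref{zorn} says that the $\bar x_i \in H$ are linearly independent of degrees $r_i$. It remains to prove that they span $H$.

Suppose that some $\bar y$ is outside their span, and let $K_1$ be the field of Lemma \ref{one}. By that lemma, $\pi(K_1)$ is orthogonal to the span of the $\pi x_i$. Hence
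\begin{align*}
 d\Big(\sum_i \mu_i x_i, K_1\Big) \ge \max_i |\mu_i| r_i \qquad (\mu_i \in K).
\end{align*}
Given finitely many non-zero $\lambda_i \in K_1$, choose $\mu_i \in K$ with $|\lambda_i - \mu_i| < |\lambda_i|$. Then $d((\lambda_i - \mu_i)x_i, K_1) < |\lambda_i| r_i = |\mu_i| r_i$. So the last inequality also holds with $\lambda_i$ in place of $\mu_i$. Thus $K_1$ satisfies \eqref{zorn}, which contradicts the maximality of $K$.
\end{proof}

\begin{rem}
The bound on $h$ is necessary. By Krull's classical estimate, a valued field has no more elements than the Hahn series field with the same residue field and value group. So $\# K^{\lor} \le (\# k)^{\aleph_0}$.
\end{rem}

\begin{cor}
For each integer $n \ge 1$, there is a complete algebraically closed field with exactly $n$ classes of holes.
\end{cor}
\begin{proof}
Take $k = \mathbb{C}$ and $\Gamma = 2^{\mathbb{Q}}$, and let $h$ be the characteristic function of a set of $n$ cosets. A complete field with divisible value group and algebraically closed residue field of characteristic $0$ is algebraically closed.
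\end{proof}

\section{Classification of Banach spaces of countable type} \label{class}

We first define the invariant $M(E)$. The classification then follows from two lemmas: Lemma \ref{lift} realizes morphisms, and Lemma \ref{exist} realizes objects.

\subsection{$H$-modules}

\begin{dfn}
An \emph{$H$-module} is a graded space $N$ with a degree-preserving $\wt K$-linear map $\theta : N \to N \otimes H$, such that each element of $N$ is killed by some iterate $\theta^m : N \to N \otimes H^{\otimes m}$. A morphism is a degree-preserving linear map $\phi$ with $\theta \phi = (\phi \otimes 1) \theta$. A submodule is a graded subspace $U$ with $\theta U \subseteq U \otimes H$.
\end{dfn}

Since $N = \bigoplus_{s \in \Sigma} N_s \otimes_k \wt K$, giving $\theta$ is the same as giving $k$-linear maps
\begin{align*}
 N_t \to \bigoplus_{s \in \Sigma} N_s \otimes_k H_{t/s} \qquad (t \in \Sigma).
\end{align*}
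Let $\Delta_K$ be the quiver with vertex set $\Sigma$ whose arrows from $t$ to $s$ are the members of a chosen $k$-basis of $H_{t/s}$. Taking coefficients gives a map $N_t \to N_s$ for each such arrow. This identifies $H$-modules with the \emph{locally nilpotent} representations of $\Delta_K$ over $k$, that is, those in which each vector is killed by all but finitely many paths.

In particular, a finite subset of an $H$-module lies in a finite-dimensional submodule, and $\ker \theta \ne 0$ in every non-zero $H$-module. Applying the latter fact to subquotients, we see that an $H$-module of countable dimension is the union of a finite or infinite flag
\begin{align} \label{flag}
 0 = N^0 \subset N^1 \subset \cdots, \qquad \dim N^j = j, \qquad \theta N^j \subseteq N^{j-1} \otimes H .
\end{align}
So an $n$-dimensional $H$-module has a basis $e_1, \dots, e_n$, of degrees $t_1, \dots, t_n$ say, with $\theta e_j = \sum_i e_i \otimes \Theta_{ij}$ for a strictly upper triangular matrix $\Theta$ with $\Theta_{ij} \in H_{t_j/t_i}$. Two such data $(t_i, \Theta)$ and $(t_i', \Theta')$ give isomorphic modules if and only if
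\begin{align} \label{conj}
 P\Theta = \Theta' P \quad \text{for an invertible matrix $P$ with } P_{ij} \in \wt K_{t_j/t_i'} .
\end{align}

\subsection{The module of a normed space}

For a normed $K$-space $E$, consider the surjective $K$-linear contraction
\begin{align*}
 \partial := 1 \otimes \pi : E_L \to E \otimes_K Q = E_L \otimes_L Q .
\end{align*}
Here we use Lemma \ref{Lstr} and (T3). By (T2),
\begin{align} \label{dist}
 \|\partial u\| = d(u,E) \qquad (u \in E_L).
\end{align}

\begin{dfn}
We put $M(E) := \wt{E_L}$. By \eqref{kun}, the reduction of $\partial$ is a map
\begin{align*}
 \theta : M(E) \to M(E) \otimes H, \qquad \theta \sigma_t(u) = \sigma_t(\partial u).
\end{align*}
For a contraction $f : E \to F$, let $M(f)$ be the reduction of $f_L := f \otimes 1_L$.
\end{dfn}

We have $\partial f_L = (f \otimes 1_Q)\partial$, and the reduction of $f \otimes 1_Q$ is $M(f) \otimes 1_H$. Hence $M(f)$ commutes with $\theta$. If $M(f)$ is injective, then $f$ is an isometry. For a subspace $D \subseteq E$, we regard $M(D)$ as a subspace of $M(E)$ by (T1). Then $M(E)$ is the union of the $M(D)$ with $\dim D < \infty$, and $M(D) = M(E)$ if $D$ is dense. Also, $M(E \oplus F) = M(E) \oplus M(F)$.

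\begin{lem} \label{basic}
Let $E$ be a normed space. \\
$(1)$ The kernel of $\theta$ is $\wt E$. \\
$(2)$ Suppose that $E = D + Ke$ is finite-dimensional and $t := d(e,D) > 0$. Then there is $w \in D_L$ such that $v := e+w$ has norm $t$ and $E_L = D_L \oplus Lv$. Moreover, $\theta \sigma(v) = \sigma_t(\partial w) \in M(D) \otimes H$. \\
$(3)$ $M(E)$ is an $H$-module. If $E$ is finite-dimensional, then $\dim M(E) = \dim E$, and $M(E/D) = M(E)/M(D)$ for every subspace $D$.
\end{lem}
\begin{proof}
By \eqref{dist}, $\theta \sigma(u) = 0$ if and only if $d(u,E) < \|u\|$. This proves (1).

In (2), we have $d(e,D_L) = t$ because $E_L/D_L = (E/D)_L$. The distance is attained, which gives $w$ and the orthogonal decomposition. Since $\partial e = 0$, we have $\partial v = \partial w \in D \otimes Q$.

If $E$ is finite-dimensional, repeated use of (2) gives a flag \eqref{flag} of length $\dim E$ in $M(E)$. It also gives an orthogonal complement to $D_L$ in $E_L$ for every subspace $D$. This proves (3) in finite dimension, and local nilpotence in general follows by taking the union.
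\end{proof}

\begin{lem} \label{lift}
Let $D \subseteq E$ be finite-dimensional normed spaces, $F$ any normed space, and $\phi : M(E) \to M(F)$ a morphism. Then every contraction $f : D \to F$ with $M(f) = \phi|_{M(D)}$ extends to a contraction $g : E \to F$ with $M(g) = \phi$.
\end{lem}
\begin{proof}
By induction we may assume $E = D + Ke$ with $e \notin D$. Let $t,w,v$ be as in Lemma \ref{basic}. Choose $u \in F_L$ with $\|u\| \le t$ and $\sigma_t(u) = \phi(\sigma(v))$. The norm of $w$ may exceed $t$, but that of $\partial w$ does not. Since $\phi$ commutes with $\theta$ and agrees with $M(f)$ on $M(D)$, we have
\begin{align*}
 \sigma_t(\partial u) = (\phi \otimes 1)\sigma_t(\partial w) = \sigma_t\big((f \otimes 1_Q)\partial w\big) = \sigma_t(\partial f_L w).
\end{align*}
By \eqref{dist}, this means $d(u - f_L w, F) < t$. Choose $y \in F$ with $\|y + f_L w - u\| < t$, and extend $f$ by $g(e) := y$. Then $g_L v = y + f_L w$ has norm at most $t$, and $\sigma_t(g_L v) = \phi(\sigma(v))$. As $E_L = D_L \oplus Lv$, the map $g_L$ is a contraction with reduction $\phi$.
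\end{proof}

\begin{lem} \label{exist}
Let $D$ be a finite-dimensional normed space. Let $N$ be an $H$-module containing $M(D)$ as a submodule of codimension $1$, with $\theta N \subseteq M(D) \otimes H$. Then there are a normed space $E \supseteq D$ with $\dim E/D = 1$ and an isomorphism $M(E) \to N$ which is the identity on $M(D)$.
\end{lem}
\begin{proof}
Take a homogeneous $\eta \in N \setminus M(D)$, of degree $t$. By \eqref{kun} and the surjectivity of $\partial$, there is $w \in D_L$ with $\|\partial w\| \le t$ and $\sigma_t(\partial w) = \theta \eta$. Form the normed $L$-space $W := D_L \oplus Lv$ with $\|v\| = t$. Put
\begin{align*}
 e := v - w, \qquad E := D + Ke \subseteq W,
\end{align*}
with the induced norm. By (T3), the inclusion extends to an $L$-linear contraction $j : E_L \to W$. It is the identity on $D_L$, and it sends $v' := e + w \in E_L$ to $v$. For each $a \in D$,
\begin{align*}
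 \|v'\| \le \max(\|e+a\|, \|w-a\|) = \max(t, \|w-a\|).
\end{align*}
Since $d(w,D) = \|\partial w\| \le t$, we get $\|v'\| \le t$. Hence $j^{-1}$ is also a contraction, so $E_L = D_L \oplus Lv'$ and $\|v'\| = t$. Finally, $\theta \sigma(v') = \sigma_t(\partial w) = \theta \eta$. The required isomorphism sends $\sigma(v')$ to $\eta$.
\end{proof}

\subsection{The main theorem}

\begin{thm} \label{main}
Let $E$ and $F$ be Banach spaces of countable type. \\
$(1)$ $M(E)$ has countable dimension, and every $H$-module of countable dimension is isomorphic to one of this form. \\
$(2)$ $E \cong F$ if and only if $M(E)$ and $M(F)$ are isomorphic. Every isomorphism $M(E) \to M(F)$ is induced by an isometric isomorphism. \\
$(3)$ If $E$ is finite-dimensional, then $M$ induces a bijection
\begin{align*}
 \{f : E \to F : \|f\| \le 1\} \big/ \{f : E \to F : \|f\| < 1\} \to \Hom(M(E), M(F)).
\end{align*}
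In particular, $n$-dimensional normed spaces are classified by strictly upper triangular $n \times n$ matrices over $H$, with their degrees, modulo the relation \eqref{conj}.
\end{thm}
\begin{proof}
(1) Choose finite-dimensional subspaces $D_1 \subseteq D_2 \subseteq \cdots$ of $E$ with dense union. Then $M(E) = \bigcup M(D_j)$ has countable dimension. Conversely, let $N$ be the union of a flag \eqref{flag}. Lemma \ref{exist} gives normed spaces $0 = E_0 \subset E_1 \subset \cdots$ and compatible isomorphisms $M(E_j) \to N^j$. The completion of $\bigcup E_j$ has module $N$.

(2) Let $\phi : M(E) \to M(F)$ be an isomorphism. We use a back-and-forth argument. Call an isometric isomorphism $f : D \to G$ between finite-dimensional subspaces of $E$ and $F$ admissible if $M(f) = \phi|_{M(D)}$. The map between the zero subspaces is admissible. If $f$ is admissible and $a \in E$, then Lemma \ref{lift} extends $f$ to a contraction $g$ on $D + Ka$ which induces the restriction of $\phi$. As $\phi$ is injective, $g$ is an isometry, so it is admissible as a map onto its image. The same argument for $f^{-1}$ and $\phi^{-1}$ gives an admissible extension of $f$ whose image contains a given vector of $F$.

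Apply these two steps alternately along sequences which span dense subspaces of $E$ and $F$. We obtain an isometric isomorphism between dense subspaces. It extends to an isometric isomorphism $E \to F$ inducing $\phi$. The converse holds because $M$ is a functor.

(3) Surjectivity is Lemma \ref{lift} with $D=0$. Since $E_L$ has a finite orthogonal basis, $M(f) = 0$ if and only if $\|f_L\| < 1$, and $\|f_L\| = \|f\|$.
\end{proof}

\begin{cor} \label{sub}
If $E$ is finite-dimensional, then every submodule $U$ of $M(E)$ is $M(D)$ for some subspace $D \subseteq E$.
\end{cor}
\begin{proof}
Write $U \cong M(G)$. The inclusion of $U$ is induced by a contraction $G \to E$, which is an isometry. Let $D$ be its image.
\end{proof}

The next corollary contains the cancellation result \cite[Theorem 4.23]{Ish}. For its analogue for torsion-free modules over henselian valuation rings, see \cite{Vam}.

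\begin{cor} \label{KS}
A finite-dimensional normed space $E$ is indecomposable if and only if $M(E)$ is. The decomposition of $E$ into indecomposable spaces is unique up to isometry and order.
\end{cor}
\begin{proof}
The bijection of Theorem \ref{main} respects direct sums, and the Krull--Schmidt theorem holds for finite-dimensional representations of a quiver.
\end{proof}

By Theorem \ref{sep}, the classification takes the following form over $\mathbb{C}_p$.

\begin{cor}
The isometry classes of separable Banach spaces over $\mathbb{C}_p$ correspond bijectively to the isomorphism classes of locally nilpotent $\overline{\mathbb{F}}_p$-representations of countable dimension of the quiver with vertex set $\Rp/p^{\mathbb{Q}}$ and $2^{\aleph_0}$ arrows from each vertex to each vertex.
\end{cor}

Theorem \ref{main} (2) fails without countable type, even for modules of countable dimension.

\begin{prop} \label{sharp}
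If $V_K$ is dense, there is a Banach space $E$, not of countable type, with $M(E) \cong M(c_0)$.
\end{prop}
\begin{proof}
Take $v = (v_n) \in \ell^{\infty}$ with $|v_n|$ strictly decreasing to $1$, and put $X = c_0 + Kv$. Using $\alpha$-orthogonal bases of finite-dimensional $K$-subspaces of $L$, we see that the norm of $X_L$ is the supremum norm on $L$-valued sequences. Every non-zero $u \in X_L$ satisfies $\limsup |u_n| < \|u\|$, so $\sigma(u)$ is represented by a finite truncation of $u$. Hence $M(X) = M(c_0)$.

By Theorem \ref{main}, any Banach space of countable type with this module is isometric to $c_0$. It therefore has a proper extension of countable type with the same module. Iterate over all countable ordinals, taking the completed union at limit stages. The union $E$ of the whole chain is complete, and $M(E) = M(c_0)$. Every countable subset of $E$ lies in a proper closed subspace.
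\end{proof}

\subsection{Normal forms}

The number of classes of holes decides whether the classification reduces to a simple list.

\begin{thm} \label{dich}
Suppose that $K$ is not spherically complete. \\
$(1)$ If $K$ has one class of holes, then for each $n \ge 1$ and $t \in \Sigma$, the space $(K,|\cdot|_t)$ has exactly one $n$-dimensional immediate extension $J_n(t)$ up to isometry. The $J_n(t)$ are pairwise non-isometric, and they are all the finite-dimensional indecomposable spaces. \\
$(2)$ Otherwise, to each pair $(A,B)$ of $n \times n$ matrices over $k$ one can attach a normed space of dimension $6n$, so that two of these spaces are isometric if and only if the pairs are simultaneously conjugate.
\end{thm}
\begin{proof}
(1) Here $H = \langle a \rangle$ for a homogeneous $a$, so $\theta = \alpha \otimes a$ with a homogeneous nilpotent operator $\alpha$. The usual construction of a Jordan basis can be carried out with homogeneous vectors. Hence a finite-dimensional module is indecomposable if and only if it is a single block, that is, $\dim \ker \theta = 1$. A block is determined by its length and by the degree of its kernel modulo $V_K$. Now use Lemma \ref{basic} (1) and Theorem \ref{main}.

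(2) Take linearly independent homogeneous $a,b \in H$, of degrees $r,s$. For $0 \le i \le 2$ and $0 \le j \le 1$, let $N^{ij}$ be a copy of $\wt K^n$ with its basis placed in degree $r^{-i}s^{-j}$. On $N = \bigoplus N^{ij}$, let $\alpha : N^{ij} \to N^{i+1,j}$ be the identity matrix for $i = 0,1$. Let $\beta : N^{i0} \to N^{i1}$ be $1, A, B$ for $i = 0,1,2$. Let $\alpha$ and $\beta$ vanish on the remaining summands. Then $\theta = \alpha \otimes a + \beta \otimes b$ makes $N$ an $H$-module, and conjugate pairs give isomorphic modules.

The operators $\alpha^2\beta$, $\alpha\beta\alpha$, $\beta\alpha^2$ induce maps
\begin{align*}
 N^{00} = N/(\alpha N + \beta N) \to \alpha^2 \beta N = N^{21}
\end{align*}
with matrices $1, A, B$. An isomorphism between two such modules commutes with $\alpha$ and $\beta$, so it acts on these two spaces by matrices in $\mathrm{GL}_n(k)$. The first map shows that the two matrices are equal. The other two maps show that this matrix conjugates one pair to the other.
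\end{proof}

\begin{exam}
Let $K$ be given by Theorem \ref{real} with $\Gamma = \Rp$ and $h=1$. Then $\Delta_K$ is a single loop. The $n$-dimensional normed spaces over $K$ correspond to the partitions of $n$, and the Banach spaces of countable type correspond to the countably generated torsion $k[[T]]$-modules.
\end{exam}

\subsection{Subspaces of $(K^{\lor})^m$}

The following lemma connects $M$ with the embeddings used in \cite{Ish}. We give $L^m$ and $Q^m$ the maximum norms with weights $t_1, \dots, t_m$, and we apply $\pi$ coordinatewise.

\begin{lem} \label{comp}
Let $w_j = (w_{1j}, \dots, w_{mj}) \in L^m$, $1 \le j \le l$, be such that $\pi w_1, \dots, \pi w_l$ are non-zero and orthogonal. Put $\rho_j = \|\pi w_j\|$ and $E = K^m + [w_1, \dots, w_l] \subseteq L^m$. Then $M(E)$ has a basis $e_1, \dots, e_m, \eta_1, \dots, \eta_l$ of degrees $t_1, \dots, t_m, \rho_1, \dots, \rho_l$ with
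\begin{align*}
 \theta e_i = 0, \qquad \theta \eta_j = \sigma(\pi w_j) = \sum_i e_i \otimes \sigma_{\rho_j/t_i}(\pi w_{ij}).
\end{align*}
\end{lem}
\begin{proof}
Put $D = K^m$, and let the $e_i$ be the classes of the unit vectors. We regard $w_j$ as an element of $L^m = D_L \subseteq E_L$, and we write $w_j'$ for the corresponding element of $E \subseteq E_L$. Put $v_j = w_j - w_j'$. For $a \in D$, the vectors $w_j - a$ and $w_j' - a$ have the same norm. Hence $\|v_j\| \le d(w_j,D) = \rho_j$. The images of the $v_j$ in $E_L/D_L = (E/D)_L$ form an orthogonal basis with norms $\rho_j$. So the $\eta_j := \sigma_{\rho_j}(v_j)$ complete the $e_i$ to a basis of $M(E)$. Finally, $\partial v_j = \partial w_j = \pi w_j$.
\end{proof}

\section{Strictly epicompact sets} \label{str}

From now on, $K$ is \textbf{not spherically complete}. A bounded absolutely convex subset $A$ of a finite-dimensional space is strictly epicompact if each of its linear images $C$ satisfies $C = \bigcap_{|\lambda|>1} \lambda C$. For finite-dimensional $E$, the closed unit ball of the dual $E'$ is strictly epicompact if and only if $E$ has the following property (\cite{Sch}; see \cite[Proposition 3.3]{Ish}):
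\begin{itemize}
 \item[(SE)] every functional of norm $1$ on a subspace of $E$ extends to a functional of norm $1$ on $E$.
\end{itemize}

\begin{prob}[{\cite{Sch}}, as formulated in {\cite[Section 3]{Ish}}]
Characterize the finite-dimensional normed spaces with (SE).
\end{prob}

For a basis $a_1, \dots, a_n$ of $E$, put
\begin{align*}
 m(E) := \#\{j : d(a_j, [a_1, \dots, a_{j-1}]) \in V_K\}.
\end{align*}
By Lemma \ref{basic} (2), $m(E) = \dim_k M(E)_1$. So this number does not depend on the basis.

\begin{thm} \label{SE}
For a finite-dimensional normed space $E$, the following are equivalent. \\
$(1)$ $E$ satisfies $(\mathrm{SE})$. \\
$(2)$ Every arrow of $\Delta_K$ ending at the vertex $1$ acts as zero on $M(E)$. \\
$(3)$ Some quotient of $E$ is isometric to $K^{m(E)}$ with the unweighted maximum norm.
\end{thm}
\begin{proof}
Put $N = M(E)$ and $m = m(E)$. For an $H$-module $U$, put $\Lambda(U) = \Hom(U, M(K))$. Since $M(K) = \wt K$ with $\theta = 0$, this is the space of $k$-linear forms on $U_1$ which vanish on the images of all arrows ending at $1$. For a subspace $D$ of $E$, the non-zero elements of $\Lambda(M(D))$ are exactly the $M(f)$ with $f \in D'$ and $\|f\| = 1$, by Theorem \ref{main} (3). Hence, by Lemma \ref{lift} and Corollary \ref{sub}, (SE) holds if and only if
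\begin{align} \label{onto}
 \Lambda(N) \to \Lambda(U) \text{ is surjective for every submodule } U \subseteq N.
\end{align}

If (2) holds, then $\Lambda(U)$ is the full dual of $U_1$ for every $U \subseteq N$, and \eqref{onto} follows. Conversely, assume \eqref{onto} and take a flag \eqref{flag}. Each map $\Lambda(N^j) \to \Lambda(N^{j-1})$ is surjective. Its kernel is $\Lambda(N^j/N^{j-1})$, which is the full dual of $(N^j/N^{j-1})_1$. Adding dimensions gives $\dim_k \Lambda(N) = \dim_k N_1$, which is (2).

If (2) holds, the $N_t$ with $t \in \Sigma \setminus \{1\}$ span a submodule $U$ with $N/U \cong M(K^m)$. Write $U = M(D)$. Then $E/D \cong K^m$ by Lemma \ref{basic} (3) and Theorem \ref{main}. Conversely, (3) gives a surjection $N \to M(K^m)$, which is bijective at the vertex $1$ by dimension. All arrows act as zero on $M(K^m)$, so (2) follows.
\end{proof}

Condition (2) settles the question on direct sums noted in \cite[Section 4.5]{Ish}, where the case of a one-dimensional summand is proved.

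\begin{cor}
A direct sum of two finite-dimensional normed spaces satisfies $(\mathrm{SE})$ if and only if both summands do.
\end{cor}

There are no further examples in infinite dimension. For the extension property for functionals of arbitrary norm, this is classical (see \cite[Chapter 4]{vR}).

\begin{prop}
No infinite-dimensional normed space $E$ satisfies $(\mathrm{SE})$.
\end{prop}
\begin{proof}
Choose $0 < s_j < 1$ with $\prod s_j > 0$, and non-zero $e_j \in E$ with $d(e_j, [e_1, \dots, e_{j-1}]) \ge s_j \|e_j\|$. Then $\|\sum_j \lambda_j e_j\| \ge \alpha_i \|\lambda_i e_i\|$ for each $i$, where $\alpha_i := \prod_{j \ge i} s_j \to 1$. Fix $x \in L \setminus K$ and $c_i \in K$ with $|x - c_i| \to r := d(x,K)$. Put $z_i = 1$ for even $i$ and $z_i = x - c_i$ for odd $i$. As $V_K$ is dense, there are $a_i \in K^{\times}$ with $|a_i z_i| \le \alpha_i \|e_i\|$ and $|a_i z_i|/\|e_i\| \to 1$.

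Then $Te_i := a_i z_i$ defines a contraction from $E_0 := [e_1, e_2, \dots]$ onto $[1,x]$. Its restriction to $T^{-1}(K)$ is a functional of norm $1$. An extension of norm $1$ to $E_0$ would vanish on $\ker T$, so it would be $g \circ T$ for a linear form $g$ with $g(1) = 1$. For odd $i$ we would have $|a_i|\,|g(x) - c_i| \le \|e_i\|$. Letting $i \to \infty$ gives $|x - g(x)| \le r$, contrary to \eqref{notatt}.
\end{proof}

\section{$3$-dimensional normed spaces} \label{3d}

A $3$-dimensional $H$-module has a homogeneous basis with
\begin{align} \label{three}
 \theta e_1 = 0, \qquad \theta e_2 = e_1 \otimes a, \qquad \theta e_3 = e_2 \otimes b + e_1 \otimes c .
\end{align}
The five types of \cite[Section 5]{Ish} can be read off using Lemma \ref{basic} and Corollary \ref{KS}. If $a = 0$, the type is $\mathrm{I}_3$, $\mathrm{II}_3$ or $\mathrm{III}_3$ according as $\dim \langle b,c \rangle$ is $0$, $1$ or $2$. If $b=0$, it is $\mathrm{I}_3$, $\mathrm{II}_3$ or $\mathrm{IV}_3$ according as $\dim \langle a,c \rangle$ is $0$, $1$ or $2$. If $a$ and $b$ are non-zero, it is $\mathrm{V}_3$. We recall that type $\mathrm{III}_3$ means that $E$ is indecomposable and $\dim \wt E = 2$.

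Let $x,y \in L \setminus K$ and $t>0$, and put $r = d(x,K)$ and $s = d(y,K)$. A space of type $\mathrm{V}_3$ has \emph{subtype} $(x,y,t)$ if all its $2$-dimensional subspaces are isometric to $([1,x], |\cdot|_t)$ and all its $2$-dimensional quotients are isometric to $([1,y], |\cdot|_{tr})$.

\begin{prob}[{\cite[Section 5.4]{Ish}}]
Is a space of type $\mathrm{V}_3$ determined by its subtype?
\end{prob}

\begin{thm}
The isometry classes of spaces of subtype $(x,y,t)$ correspond bijectively to the elements of the $k$-vector space $(H/\langle \bar x, \bar y \rangle)_{rs}$. In particular, if $K$ is separable, each subtype contains $2^{\aleph_0}$ isometry classes.
\end{thm}
\begin{proof}
For $c \in H_{rs}$, let $N(c)$ be the module \eqref{three} with degrees $t, tr, trs$ and with $a = \bar x$, $b = \bar y$. Its only proper non-zero submodules are $\langle e_1 \rangle$ and $\langle e_1, e_2 \rangle$. By Lemma \ref{comp}, $\langle e_1, e_2 \rangle$ and $N(c)/\langle e_1 \rangle$ are the modules of $([1,x], |\cdot|_t)$ and $([1,y], |\cdot|_{tr})$. So $N(c)$ corresponds to a space of subtype $(x,y,t)$.

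Conversely, let $E$ have this subtype. A plane in $E$ supplies $e_1$ and $e_2$ as above. The image of $e_2$ spans the kernel of $\theta$ on $M(E)/\langle e_1 \rangle$, which is isomorphic to the module of $([1,y], |\cdot|_{tr})$. Rescaling this isomorphism by an element of $k^{\times}$ and lifting the second basis vector gives $e_3$. Hence $M(E) \cong N(c)$ for some $c$.

An isomorphism $N(c) \to N(c')$ preserves the two submodules, so its matrix $P$ is upper triangular. Then \eqref{conj} reads
\begin{align*}
 P_{11} = P_{22} = P_{33} \in k^{\times}, \qquad P_{11}(c - c') = P_{23} \bar x - P_{12} \bar y,
\end{align*}
with $P_{12} \in \wt K_r$ and $P_{23} \in \wt K_s$. This is solvable if and only if $c - c' \in \langle \bar x, \bar y \rangle$. The last statement follows from Theorem \ref{sep}.
\end{proof}

\section{$4$-dimensional normed spaces} \label{4d}

Let $e_1, e_2$ be independent homogeneous vectors of a module. We call $\dim \langle h_1, h_2 \rangle$ the rank of a homogeneous tensor $e_1 \otimes h_1 + e_2 \otimes h_2$. It does not depend on the basis.

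\subsection{Type $\mathrm{XV}_4$}

By \cite[Section 6.7]{Ish}, the spaces of this type have the form
\begin{align*}
 E(x,y,z;t,s) := ([(1,0),(0,1),(x,0),(y,z)], |\cdot|_t \times |\cdot|_s)
\end{align*}
with $x,y,z \in L \setminus K$. Adding a multiple of $x$ to $y$, we may assume $y \nsim x$. The conditions given there for type $\mathrm{XV}_4$ then become
\begin{align} \label{xv}
 t\, d(y,K) = s\, d(z,K), \qquad \bar y \notin \langle \bar x, \bar z \rangle .
\end{align}
It is conjectured in \cite[Conjecture 1]{Ish} that two such spaces are isometric if and only if $t/t_1, s/s_1 \in V_K$, $x \sim x_1$, $z \sim z_1$ and $[1,x,y] \cong [1,x_1,y_1]$. The last condition has to be weakened.

\begin{thm} \label{fifteen}
Suppose that $(x,y,z;t,s)$ and $(x_1,y_1,z_1;t_1,s_1)$ satisfy \eqref{xv}. Then $E(x,y,z;t,s) \cong E(x_1,y_1,z_1;t_1,s_1)$ if and only if
\begin{align*}
 t/t_1,\ s/s_1 \in V_K, \quad x \sim x_1, \quad z \sim z_1, \quad \langle \bar x, \bar y, \bar z \rangle = \langle \bar x_1, \bar y_1, \bar z_1 \rangle .
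\end{align*}
\end{thm}
\begin{proof}
By Lemma \ref{comp}, the first module has a basis $e_1, \dots, e_4$ of degrees $t$, $s$, $t\,d(x,K)$, $t\,d(y,K)$ with $\ker \theta = \langle e_1, e_2 \rangle$ and
\begin{align*}
 \theta e_3 = e_1 \otimes \bar x, \qquad \theta e_4 = e_1 \otimes \bar y + e_2 \otimes \bar z .
\end{align*}
By \eqref{xv}, a homogeneous $\eta$ lies in $\langle e_1,e_2,e_3 \rangle$ if and only if $\theta \eta$ has rank at most $1$. So an isomorphism onto the second module preserves this subspace. It then also preserves $\langle e_1 \rangle$, and its matrix $P$ is upper triangular. Now \eqref{conj} reads
\begin{align*}
 P_{11} \bar x = P_{33} \bar x_1, \qquad P_{22} \bar z = P_{44} \bar z_1, \qquad P_{11} \bar y + P_{12} \bar z = P_{34} \bar x_1 + P_{44} \bar y_1 .
\end{align*}
The diagonal entries are non-zero, and $P_{11}$, $P_{22}$ have degrees $t/t_1$, $s/s_1$. This proves necessity.

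Conversely, assume the conditions and choose a non-zero $P_{11} \in \wt K_{t/t_1}$. Since $\bar y \in \langle \bar x_1, \bar y_1, \bar z \rangle$, the third equation has a homogeneous solution. We have $P_{44} \ne 0$ by \eqref{xv}. The first two equations then determine non-zero $P_{33}$ and $P_{22}$. By the equality in \eqref{xv}, all these entries have the degrees required in \eqref{conj}. Take the remaining entries to be $0$.
\end{proof}

\begin{exam}
Let $K$ be separable. By Theorem \ref{sep}, there are linearly independent $\bar x, \bar y, \bar z$ of the same degree. Then $E(x,y,z;1,1) \cong E(x,y+z,z;1,1)$. On the other hand, $[1,x,y]$ and $[1,x,y+z]$ are not isometric. Indeed, the span of the entries of $\Theta$ is invariant under \eqref{conj}. By Lemma \ref{comp}, it is $\langle \bar x, \bar y \rangle$ for the first space and $\langle \bar x, \bar y + \bar z \rangle$ for the second. So the conjecture is false as stated.
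\end{exam}

\subsection{Type $\mathrm{XVII}_4$}

A $4$-dimensional space $E$ is of this type if it is indecomposable, $\dim \wt E = 2$, all its $3$-dimensional subspaces are of type $\mathrm{III}_3$, and all its $2$-dimensional quotients have an orthogonal basis. The problem in \cite[Section 6.8]{Ish} asks for a criterion in terms of coordinates.

\begin{thm}
Let $x,y,z,w \in L \setminus K$ and $t,s>0$. The space
\begin{align*}
 E = ([(1,0),(0,1),(x,z),(y,w)], |\cdot|_t \times |\cdot|_s)
\end{align*}
is of type $\mathrm{XVII}_4$ if and only if the following two conditions hold. \\
$(1)$ $[\pi x, \pi y]$ is $2$-dimensional and has an orthogonal basis. \\
$(2)$ For all $(\lambda,\mu) \in K^2 \setminus \{0\}$, we have $t\, d(\lambda x + \mu y, K) = s\, d(\lambda z + \mu w, K)$ and $\lambda x + \mu y \nsim \lambda z + \mu w$.
\end{thm}
\begin{proof}
Either side implies $\dim E = 4$, so we assume this. Put $D = K^2$. Condition (2) says that $\sigma(\pi u)$ has rank $2$ for every $u \in E \setminus D$. By Lemma \ref{comp} and the list in section \ref{3d}, this means that every $D + Ku$ is of type $\mathrm{III}_3$. When (2) holds, $E/D = \pi(E)$ is isometric to $[\pi x, \pi y]$ with the norm multiplied by $t$. Hence (1) and (2) are necessary.

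Conversely, assume (1) and (2), and put $N = M(E)$. Apply Lemma \ref{comp} to an orthogonal basis of $\pi(E)$. We find that $\ker \theta = M(D)$ and that $\theta N \subseteq M(D) \otimes H$ is the reduction of $\pi(E)$. So $\theta \eta$ has rank $2$ for every homogeneous $\eta \notin M(D)$. It follows that every submodule either is contained in $M(D)$ or contains it.

Consequently, every $3$-dimensional subspace of $E$ has a module of the form $M(D) + \langle \eta \rangle$, and is of type $\mathrm{III}_3$. Every plane $F \subseteq E$ has $M(F) = M(D)$, so $E/F \cong E/D$ has an orthogonal basis. Finally, in a decomposition of $N$ into two summands, one summand contains $\ker \theta$. The other is then zero, so $E$ is indecomposable.
\end{proof}

\section{Appendix} \label{appe}

The table collects the correspondences obtained above for a finite-dimensional space $E$.

\begin{table}[htbp]
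 \centering
 \caption{Normed spaces and representations of $\Delta_K$}
 \begin{tabular}{|l|l|}
  \hline
  $E$ & $M(E)$ \\ \hline \hline
  dimension & dimension \\ \hline
  size of a maximal orthogonal set & $\dim \ker \theta$ \\ \hline
  has an orthogonal basis & $\theta = 0$ \\ \hline
  subspaces, quotients & submodules, quotient modules \\ \hline
  indecomposable & indecomposable \\ \hline
  contractions modulo maps of norm $<1$ & morphisms \\ \hline
  (SE) & arrows ending at $1$ act as zero \\ \hline
 \end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{AD} D. Arnold and M. Dugas, \emph{Indecomposable modules over Nagata valuation domains}, Proc. Amer. Math. Soc. \textbf{122} (1994), 689--696.

\bibitem{GP} L. Gruson and M. van der Put, \emph{Banach spaces}, M\'em. Soc. Math. France \textbf{39--40} (1974), 55--100.

\bibitem{Ish} K. Ishizuka, \emph{An application of the spherical completion to finite-dimensional normed spaces}, arXiv:2412.17385 (2024).

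\bibitem{Kap} I. Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. \textbf{9} (1942), 303--321.

\bibitem{Kub} A. Kubzdela, \emph{On finite-dimensional normed spaces over $\mathbb{C}_p$}, in: Ultrametric functional analysis, Contemp. Math. \textbf{384}, Amer. Math. Soc., 2005.

\bibitem{PS} C. Perez-Garcia and W. H. Schikhof, \emph{Locally convex spaces over non-Archimedean valued fields}, Cambridge University Press, 2010.

\bibitem{vR} A. C. M. van Rooij, \emph{Non-Archimedean functional analysis}, Marcel Dekker, 1978.

\bibitem{RS} A. C. M. van Rooij and W. H. Schikhof, \emph{Open problems}, in: $p$-adic functional analysis, Lecture Notes in Pure and Appl. Math. \textbf{137}, Marcel Dekker, 1992.

\bibitem{Sch} W. H. Schikhof, \emph{The equalization of $p$-adic Banach spaces and compactoids}, in: $p$-adic functional analysis, Universidad de Santiago de Chile, 1994.

\bibitem{Tem} M. Temkin, \emph{On local properties of non-Archimedean analytic spaces II}, Israel J. Math. \textbf{140} (2004), 1--27.

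\bibitem{Vam} P. V\'amos, \emph{Decomposition problems for modules over valuation domains}, J. London Math. Soc. (2) \textbf{41} (1990), 10--26.

\end{thebibliography}

\end{document}
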